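\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\BG}{BG}
\DeclareMathOperator{\MCP}{MCP}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[An elementary proof of topological splitting]
{An elementary proof of the topological splitting theorem
for weighted Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the topological splitting theorem of Kuwae and
Shioya for Alexandrov spaces with the infinitesimal Bishop-Gromov
condition. It rests on Fatou's lemma and on the fact that the three angles
between three geodesics from a point add up to at most $2\pi$. It needs
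no Sobolev space, Laplacian, Rademacher theorem or strong maximum principle.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The aim of this paper is to derive the topological splitting theorem of
Kuwae and Shioya \cite{KS} directly from its hypothesis, a volume
comparison condition that plays the role of nonnegative Ricci curvature.

We begin with that condition. Let $(M,d)$ be an Alexandrov space of
curvature locally bounded below, and write $r_p := d(p,\cdot)$. For
$p \in M$ and $0 < t \le 1$, let $W_{p,t}$ be the set of points $x$ lying
on a minimal geodesic from $p$ to some point $y$ with $r_p(x) = t\,r_p(y)$.
Geodesics in $M$ do not branch, so $x$ determines $y$. The map
$\Phi_{p,t} : W_{p,t} \to M$, $x \mapsto y$, is the \emph{radial expansion
map}; it fixes $p$. Let $\mu$ be a positive Radon measure on $M$ with full
support, let $N \ge 1$, and let $\Omega \subset M$.

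\medskip
{\bf Infinitesimal Bishop-Gromov Condition $\BG(0,N)$ for $\mu$ on
$\Omega$:} The inequality
\begin{equation} \label{eq:BG}
  \int_{W_{p,t}} g\circ\Phi_{p,t}\;d\mu \ge t^N \int_M g\;d\mu
\end{equation}
holds whenever $p \in M$, $0 < t \le 1$, and $g : M \to [\,0,+\infty\,)$ is
measurable with compact support in $\Omega\setminus\{p\}$.
\medskip

This is a form of the measure contraction property $\MCP(0,N)$ of
\cite{Oh}. It clearly passes from $\Omega$ to its subsets. We prove the
following, which is \cite[Theorem 1.1]{KS} in its full generality.

\begin{thm}[Topological Splitting Theorem] \label{thm:splitting}
Let $\mu$ be a positive Radon measure with full support on an Alexandrov
space $M$ of curvature locally bounded below. Suppose that on each
relatively compact open set $\Omega \subset M$ the measure $\mu$ satisfies
$\BG(0,N_\Omega)$ for some real number $N_\Omega \ge 1$. If $M$ contains a
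straight line, then there is a metric space $M'$ such that $M$ is
homeomorphic to $M' \times \R$.
\end{thm}

As in the Cheeger-Gromoll theorem \cite{CG}, the main point is that the two
Busemann functions of the line satisfy $b_+ + b_- \equiv 0$. Kuwae and
Shioya obtain this from a Laplacian comparison theorem and a strong maximum
principle. For these they use the Riemannian structure of $M$, a
Poincar\'e inequality, Cheeger's differentiation theory, a Dirichlet form,
and the heat kernel given by a parabolic Harnack inequality.
Cavalletti and Mondino \cite[\S 7]{CM} prove the same identity on
infinitesimally Hilbertian, essentially non-branching $\MCP(0,N)$ spaces.
They compute the Laplacian by disintegrating the measure, and then apply the
strong maximum principle for doubling spaces with a Poincar\'e inequality.
On $\RCD$ spaces, Gigli and Rigoni \cite{GR} give a short proof of the strong
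maximum principle by Hopf's barrier, taking the Sobolev calculus and the
Laplacian comparison as known.

The identity also follows from an excess estimate of Abresch-Gromoll type
\cite{AG}, a fact familiar from the work of Cheeger and Colding \cite{CC}.
For such estimates on singular spaces, see Zhang-Zhu \cite{ZZ},
Gigli-Mosconi \cite{GM} and Munn \cite[Appendix]{Mu}. The last two are the
closest to this paper. Gigli and Mosconi work on infinitesimally Hilbertian
spaces with a curvature-dimension bound. They need only a weak maximum
principle, but they still have to construct a linear Laplacian and prove the
comparison theorem for it. Munn sketches the estimate for the Hausdorff
measure under $\BG(0,n)$, using the Laplacian comparison and the maximum
principle of \cite{KS}.

Our proof also goes through an excess estimate (Theorem \ref{thm:excess}),
but it removes the calculus on which all these arguments are built. The
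estimate needs a minimum principle for just one function, which is a sum of
\emph{increasing} functions of the distances from \emph{three} points. We
prove this principle (Theorem \ref{thm:minprin}) by adding the inequalities
\eqref{eq:BG} for the three points and letting $t \to 1$. The term that
replaces the Dirichlet energy has the right sign because three angles at a
point add up to at most $2\pi$. The integrand is estimated at every point of
$M$, so we do not even need to know that cut-loci or singular sets have
measure zero.

\begin{rem}
(1) The new step is the direct proof of Theorem \ref{thm:minprin}, and it
combines several known ideas. Differentiating \eqref{eq:BG} at $t=1$, with a
test function divided by $r_p$, comes from the proof of
\cite[Theorem 4.1]{KS}. Testing with a truncation is the classical way to
prove a weak maximum principle. The inequality \eqref{eq:LSS} below is the
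three-direction case of the Lang-Schroeder-Sturm inequality \cite{LS,St}.
The barrier argument in \S\ref{sec:excess} is that of \cite{AG}, and
\S\ref{sec:splitting} is a version of \cite[Lemma 5.5]{KS}. None of these
results is assumed here.

(2) The curvature bound is used only through the textbook facts (A1)--(A3)
of \S\ref{sec:prelim}. The dimension and the boundary of $M$ play no role.
Some geometric hypothesis is necessary, since Ketterer and Rajala \cite{KR}
found an $\MCP(0,3)$ space that contains a line and does not split
topologically.

(3) We do not treat the other results of \cite{KS}, such as the Laplacian
comparison itself and the isometric splitting of singular Riemannian spaces.
\end{rem}

\section{Preliminaries} \label{sec:prelim}

As in \cite{KS}, an \emph{Alexandrov space of curvature locally bounded
below} is a proper geodesic space $M$ in which each point has a neighborhood
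where, for some $\kappa \in \R$, any four distinct points satisfy
\[
  \tilde\angle_\kappa q_1xq_2 + \tilde\angle_\kappa q_2xq_3
  + \tilde\angle_\kappa q_3xq_1 \le 2\pi .
\]
Here $\tilde\angle_\kappa$ is the comparison angle in the model plane of
curvature $\kappa$. Geodesics have unit speed, a \emph{straight line} is an
isometric embedding of $\R$, and $B(p,R)$ is an open ball. We use the
following basic facts (see \cite[\S 2]{BGP} or
\cite[Chapters 4 and 10]{BBI}).

\begin{itemize}
\item[(A1)] Minimal geodesics do not branch: two of them that have the same
length and share an initial segment coincide.
\item[(A2)] Any two minimal geodesics $\sigma,\tau$ from a point have an
\emph{angle} $\theta \in [\,0,\pi\,]$, which is the limit of their comparison
angles. In particular, for each $k > 0$,
\[
  \lim_{s\to+0} \frac{d(\sigma(s),\tau(ks))}{s}
  = \sqrt{k^2 - 2k\cos\theta + 1}.
\]
\item[(A3)] The three angles between three minimal geodesics from a point
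add up to at most $2\pi$.
\end{itemize}

The point $y = \Phi_{p,t}(x)$ is characterized by the equations
$r_p(x) = t\,r_p(y)$ and $d(x,y) = (1-t)\,r_p(y)$. Since $M$ is proper, it
follows that $W_{p,t}$ is closed and $\Phi_{p,t}$ is continuous.

A point $x \neq p$ is a \emph{cut point of $p$} if it lies in no $W_{p,t}$
with $t < 1$. If $x \neq p$ is not a cut point of $p$, then there is a minimal
geodesic $\sigma : [\,0,\delta\,] \to M$, $\delta > 0$, from $x$ with
$r_p(\sigma(s)) = r_p(x) + s$. We say that such a $\sigma$ \emph{points away
from $p$}. For all small $s > 0$ we then have
\begin{equation} \label{eq:Phi}
  \Phi_{p,1/(1+s)}(x) = \sigma(s\,r_p(x)).
\end{equation}

The next lemma is the only place where angles are used.

\begin{lem} \label{lem:three}
For $i = 1,2,3$, let $\sigma_i$ be a minimal geodesic from $x$ that points
away from $p_i$, and set
\[
  D_{ij} := \liminf_{s\to+0} \frac{r_{p_j}(\sigma_i(s)) - r_{p_j}(x)}{s}.
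\]
Then $\sum_{i,j=1}^3 a_ia_jD_{ij} \ge 0$ for all $a_1,a_2,a_3 \ge 0$.
\end{lem}

\begin{proof}
Let $\theta_{ij}$ be the angle between $\sigma_i$ and $\sigma_j$. Fix $k>0$.
For small $s$ we have $r_{p_j}(\sigma_j(ks)) = r_{p_j}(x) + ks$, so the
triangle inequality gives
\[
  r_{p_j}(\sigma_i(s)) - r_{p_j}(x) \ge ks - d(\sigma_i(s),\sigma_j(ks)).
\]
By (A2), $D_{ij} \ge k - \sqrt{k^2 - 2k\cos\theta_{ij} + 1}$. Letting
$k \to \infty$, we get $D_{ij} \ge \cos\theta_{ij}$.

By (A3), we can increase $\theta_{12},\theta_{23},\theta_{31}$ within
$[\,0,\pi\,]$ until their sum is $2\pi$. The new values are the angles
between three unit vectors $v_1,v_2,v_3 \in \R^2$. As the cosine is
decreasing on $[\,0,\pi\,]$,
\begin{equation} \label{eq:LSS}
  \sum_{i,j} a_ia_j\cos\theta_{ij} \ge |a_1v_1+a_2v_2+a_3v_3|^2 \ge 0.
\end{equation}
The lemma follows.
\end{proof}

\section{Minimum Principle} \label{sec:minprin}

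In this section we prove a weak minimum principle for sums of three radial
functions. From here on, $\mu$ is a positive Radon measure on $M$ with full
support. The function $L$ below is the Laplacian that $w$ would have in
$\R^N$, but for us it is only an explicit continuous function.

\begin{thm}[Minimum Principle] \label{thm:minprin}
Suppose that $\mu$ satisfies $\BG(0,N)$ on a relatively compact open set
$\Omega \subset M$. For $i = 1,2,3$, let $p_i \in M \setminus \bar\Omega$,
write $r_i := r_{p_i}$, and let $h_i$ be a smooth function on
$(\,0,+\infty\,)$ with $h_i' > 0$. On $\bar\Omega$, set
\[
  w := \sum_{i=1}^3 h_i(r_i), \qquad
  L := \sum_{i=1}^3 \Bigl( h_i''(r_i) + \frac{N-1}{r_i}\,h_i'(r_i) \Bigr).
\]
If $L < 0$ on $\Omega$, then $w \ge \inf_{\partial\Omega} w$ on $\Omega$.
\end{thm}

\begin{proof}
Fix a number $c < \inf_{\partial\Omega} w$. Define
\[
  f := (\max\{c-w,0\})^2, \qquad g_i := \frac{h_i'(r_i)}{r_i}\,f
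\]
on $\Omega$, and extend these functions by zero. They are nonnegative and
Lipschitz, with compact support in $\Omega$. It suffices to show that
$f \equiv 0$.

For $0 < s \le 1$, put $t := 1/(1+s)$ and
\[
  G_{i,s} :=
  \begin{cases}
    (1+s)^N\, g_i\circ\Phi_{p_i,t} & \text{on $W_{p_i,t}$},\\
    0 & \text{elsewhere},
  \end{cases}
  \qquad
  Q_{i,s} := \frac{G_{i,s}-g_i}{s}.
\]
By \eqref{eq:BG}, the sum $Q_s := Q_{1,s}+Q_{2,s}+Q_{3,s}$ satisfies
\begin{equation} \label{eq:int}
  \int_M Q_s\;d\mu \ge 0.
\end{equation}
Choose $R$ so that $\Omega \subset B(p_i,R)$ for each $i$. The map
$\Phi_{p_i,t}$ does not decrease $r_i$, and it moves a point $x$ by the
distance $s\,r_i(x)$. Hence $Q_{i,s} = 0$ outside $B(p_i,R)$, while
$G_{i,s} \le (1+s)^N(g_i + sR\Lip(g_i))$ on this ball. So there is a
constant $C$, independent of $s$, such that
\begin{equation} \label{eq:dom}
  Q_{i,s} \le C\,\mathbf{1}_{B(p_i,R)}.
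\end{equation}

We claim that $\limsup_{s\to+0} Q_s(x)$ is zero if $f(x) = 0$, and is
negative (possibly $-\infty$) if $f(x) > 0$.

\emph{Case 1: $f(x) = 0$.} Since $f$ is the square of a Lipschitz function,
$g_i(y) = O(d(x,y)^2)$ as $y \to x$. Thus $g_i(x) = 0$ and
$G_{i,s}(x) = O(s^2)$, so that $Q_s(x) \to 0$.

\emph{Case 2: $f(x) > 0$ and $x$ is a cut point of some $p_i$.} For this $i$
we have $Q_{i,s}(x) = -g_i(x)/s \to -\infty$. The other two terms are bounded
above by \eqref{eq:dom}, so that $Q_s(x) \to -\infty$.

\emph{Case 3: $f(x) > 0$ and $x$ is a cut point of no $p_i$.} Take minimal
geodesics $\sigma_i$ from $x$ pointing away from $p_i$. Put
$l_i := r_i(x)$, $a_i := h_i'(l_i) > 0$ and
\[
  A_i(s) := (1+s)^{N-1}\,h_i'((1+s)l_i)/l_i .
\]
Then $A_i(0) = a_i/l_i$ and $\sum_i A_i'(0) = L(x)$. For small $s$,
\eqref{eq:Phi} gives $G_{i,s}(x) = A_i(s)\,f(\sigma_i(sl_i))$, and so
\[
  Q_{i,s}(x) = \frac{A_i(s)-A_i(0)}{s}\,f(\sigma_i(sl_i))
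  + a_i\,\frac{f(\sigma_i(sl_i)) - f(x)}{sl_i}.
\]
Near $x$, the function $f = (c-w)^2$ is a smooth function of $r_1,r_2,r_3$.
Taylor's formula in these three variables gives
\[
  f(y) - f(x) = -2(c-w(x))\sum_{j} a_j\,(r_j(y)-r_j(x)) + O(d(x,y)^2).
\]
Since $c - w(x) > 0$, the last two formulas and Lemma \ref{lem:three} yield
\begin{align*}
  \limsup_{s\to+0} Q_s(x)
  &\le f(x)L(x) - 2(c-w(x))\sum_{i,j} a_ia_jD_{ij}\\
  &\le f(x)L(x) < 0.
\end{align*}
This proves the claim.

Balls have finite measure, so \eqref{eq:dom} allows us to apply Fatou's lemma
to \eqref{eq:int}. We obtain
\[
  \int_M \limsup_{k\to\infty} Q_{1/k}\;d\mu \ge 0.
\]
By the claim, the open set $\{f > 0\}$ has measure zero. It is therefore
empty, because $\mu$ has full support.
\end{proof}

\section{Excess Estimate} \label{sec:excess}

We now apply the minimum principle to thin triangles. The exponent in the
following estimate is weaker than that of \cite{AG}. We only need the bound to
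tend to zero as $T \to +\infty$, and this lets us use a single power as the
barrier.

\begin{thm}[Excess Estimate] \label{thm:excess}
Let $z$ be a point on a minimal geodesic from $p$ to $q$, and let
$x \in M \setminus\{z\}$. Set $\ell := d(x,z)$ and
$T := \min\{d(z,p),d(z,q)\}$. If $T > 3\ell$ and $\mu$ satisfies $\BG(0,N)$
on $B(x,2\ell)$, then
\[
  d(p,x) + d(x,q) - d(p,q)
  \le 3\left(\frac{(2\ell)^{N+2}}{T-3\ell}\right)^{1/(N+1)}.
\]
\end{thm}

\begin{proof}
The function $e := r_p + r_q - d(p,q)$ is nonnegative and $2$-Lipschitz, and
$e(z) = 0$. Put $\rho := e(x)/3$, so that $\rho < \ell$. We may assume that
$\rho > 0$. The annulus $\Omega := \{\rho < r_x < 2\ell\}$ contains $z$, and
$r_p, r_q \ge T-3\ell > 0$ on $\bar\Omega$. The function
\[
  w := e - \rho^{N+1} r_x^{-N}
\]
has the form considered in Theorem \ref{thm:minprin}, for the three points
$p,q,x$ and the functions $h_1(r) = r$, $h_2(r) = r - d(p,q)$,
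$h_3(r) = -\rho^{N+1}r^{-N}$.

Where $r_x = \rho$, we have $e \ge e(x) - 2\rho = \rho$ and hence $w \ge 0$.
Where $r_x = 2\ell$, we have $w \ge -\rho^{N+1}(2\ell)^{-N}$. Thus
\[
  w(z) = -\rho^{N+1}\ell^{-N} < \inf_{\partial\Omega} w .
\]
By Theorem \ref{thm:minprin}, there is a point of $\Omega$ at which $L \ge 0$.
At that point,
\[
  0 \le \frac{N-1}{r_p} + \frac{N-1}{r_q} - \frac{2N\rho^{N+1}}{r_x^{N+2}}
  \le 2N\left(\frac{1}{T-3\ell} - \frac{\rho^{N+1}}{(2\ell)^{N+2}}\right).
\]
This is the required bound for $e(x) = 3\rho$.
\end{proof}

\section{Splitting Theorem} \label{sec:splitting}

It remains to construct the homeomorphism. Let $M$ and $\mu$ be as in
Theorem \ref{thm:splitting}, and let $\gamma : \R \to M$ be a straight line.
Its \emph{Busemann functions} are
\[
  b_\pm(x) := \lim_{T\to+\infty} \bigl(T - d(x,\gamma(\pm T))\bigr).
\]
The expression in parentheses is nondecreasing in $T$, at most
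$d(x,\gamma(0))$, and $1$-Lipschitz in $x$. Hence the limits exist and are
$1$-Lipschitz.

\begin{lem} \label{lem:sum}
We have $b_+ + b_- \equiv 0$.
\end{lem}

\begin{proof}
Both functions vanish at $z := \gamma(0)$. For $x \neq z$, apply
Theorem \ref{thm:excess} with $p = \gamma(T)$ and $q = \gamma(-T)$. The
numbers $\ell = d(x,z)$ and $N = N_{B(x,2\ell)}$ do not depend on $T$. So the
nonnegative quantity $d(x,\gamma(T)) + d(x,\gamma(-T)) - 2T$ tends to zero as
$T \to +\infty$.
\end{proof}

\begin{lem} \label{lem:flow}
For any $x \in M$ and $s \in \R$, there is exactly one point $y = F(x,s)$
such that
\begin{equation} \label{eq:flow}
  d(x,y) = |s| \quad\text{and}\quad b_+(y) = b_+(x) + s.
\end{equation}
The map $F : M \times \R \to M$ is continuous.
\end{lem}

\begin{proof}
For $s = 0$ the only solution is $y = x$. Let $s > 0$. For large $T$, let
$y_T$ be the point at distance $s$ from $x$ on a minimal geodesic from $x$ to
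$\gamma(T)$. Then
\[
  T - d(y_T,\gamma(T)) = T - d(x,\gamma(T)) + s.
\]
Since $M$ is proper, $y_T$ converges along some sequence $T \to +\infty$, and
the limit satisfies \eqref{eq:flow}. For $s < 0$, the same argument with
$\gamma(-T)$ gives a point $y$ with $d(x,y) = |s|$ and
$b_-(y) = b_-(x) + |s|$. By Lemma \ref{lem:sum}, it satisfies
\eqref{eq:flow}.

For uniqueness, let $s \neq 0$ and fix a solution $y'$ of \eqref{eq:flow} with
$-s$ in place of $s$. Every solution $y$ for $s$ satisfies
\[
  2|s| = |b_+(y) - b_+(y')| \le d(y',y) \le d(y',x) + d(x,y) = 2|s|.
\]
Thus $x$ is the midpoint of a minimal geodesic from $y'$ to $y$. By (A1),
this determines $y$.

Finally, let $(x_k,s_k) \to (x,s)$. The sequence $F(x_k,s_k)$ is bounded, and
each of its limit points satisfies \eqref{eq:flow}. By properness and
uniqueness, it converges to $F(x,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
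Let $M' := b_+^{-1}(0)$, with the restriction of $d$ as its metric. By
\eqref{eq:flow}, $y = F(x,s)$ holds if and only if $x = F(y,-s)$. Therefore
the continuous maps
\begin{align*}
  M' \times \R \to M, &\qquad (x,s) \mapsto F(x,s),\\
  M \to M' \times \R, &\qquad y \mapsto \bigl(F(y,-b_+(y)),\,b_+(y)\bigr)
\end{align*}
are inverse to each other, and $M$ is homeomorphic to $M' \times \R$.
\end{proof}

\end{document}
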